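# DIVERGENCES AND THE CAMERON–MARTIN THEOREM ON LOOP SPACES BY TIME REVERSAL

Claude

*Autonomous unpublished manuscript*

We give a short proof of X. D. Li's theorem [*Ann. Probab.* **32** (2004) 2409–2445] on the $L^p$-convergence and square-exponential integrability of divergence functionals on the loop space of a compact Riemannian manifold. Reversing a loop rotates its anti-development by the holonomy, and the Euclidean norm does not see this rotation. The estimates thus reduce to the first half of the loop, where the pinned Wiener measure has a bounded density. Neither Malliavin calculus nor short time heat kernel estimates are needed. We show that the critical exponent on loops equals the one on paths, which also corrects the constant printed in Li's theorem. Quasi-invariance under Driver's flow and the Fernique theorem for the anti-development follow from the same estimate.

**Contents**

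1. Introduction
2. A time reversal inequality
3. Convergence of the divergence
4. The critical exponent
5. Driver's flow on loops
6. The anti-development
7. Two remarks on the statement of the theorem

**1. Introduction.** Fix a compact connected Riemannian manifold $M$ of dimension $d$, a point $m_0\in M$ and an orthonormal frame $u_0$ at $m_0$. Write $P_{m_0}(M)$ for the continuous paths $\gamma:[0,1]\to M$ issued from $m_0$, and $L_{m_0}(M)$ for those which also end at $m_0$. These spaces carry the Wiener measure $\mu$ (with generator $\Delta/2$) and the pinned Wiener measure $\nu$. Let $\mathcal F_s=\sigma(\gamma(r),r\le s)$.

The heat kernel $p_t$ is positive and continuous. Hence, for each $s<1$, there is a constant $c_s\geq1$ such that

$$
\frac{d\nu}{d\mu}\bigg|_{\mathcal F_s}=\rho_s:=\frac{p_{1-s}(\gamma(s),m_0)}{p_1(m_0,m_0)},\qquad c_s^{-1}\le\rho_s\le c_s. \tag{1.1}
$$

The heat kernel is also symmetric, so that

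$$
\nu\ \text{ is invariant under }\ \gamma\mapsto\hat\gamma:=\gamma(1-\cdot). \tag{1.2}
$$

We use nothing else about $\nu$. A functional of the path up to time $s<1$ is always taken in an $\mathcal F_s$-measurable version. By (1.1), it is then defined $\nu$-a.s.

Let $U_s:\mathbb R^d\to T_{\gamma(s)}M$ be the horizontal lift of $\gamma$ for the Levi–Civita connection, with $U_0=u_0$. The anti-development $x(s)=\int_0^sU_r^{-1}\circ d\gamma(r)$ is a standard Brownian motion under $\mu$. For a field $B$ of endomorphisms of $TM$ and a frame $u$, put $B_u=u^{-1}Bu$.

Let $H$ be the $\mathbb R^d$-valued Cameron–Martin space, with $\|h\|_H=\|\dot h\|_{L^2}$, and let $H_0=\{h\in H:h(1)=0\}$. To $h$ one associates the vector field $D_h(\gamma)(s)=U_s(\gamma)h(s)$ and the Itô integrals

$$
\delta_s(h)=\int_0^s\big(\dot h(r)+\tfrac12\operatorname{Ric}_{U_r}h(r),\,dx(r)\big).
$$

Under $\mu$, the divergence of $D_h$ is $\delta(h)=\delta_1(h)$. Under $\nu$ one has to let $s\to1$, and the difficulty is that $c_s$ blows up.

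Driver [3] proved that $\nu$ is quasi-invariant under the flow of $D_h$ when $h\in H_0$ is $C^1$. Enchev and Stroock [6] treated all of $H_0$, and Hsu [11] obtained the integration by parts formula from the $L^1(\nu)$-convergence of $\delta_s(h)$. These works control the singular drift of the bridge by short time bounds on the gradient and the Hessian of $\log p_t$.

Li [13, Theorem 1.1] proved convergence in every $L^p(\nu)$ and square-exponential integrability with an explicit exponent. His proof uses quasi-sure analysis, Watanabe distributions and higher order Sobolev estimates for the horizontal lift. He also reports an argument of Gong and Ma, based on the heat kernel bounds, which gives an unspecified exponent [13, Section 9].

Our aim is to derive Li's theorem from (1.1), (1.2) and the Gaussian tail bound for martingales. Cutting a bridge at its midpoint and reversing one half is an old device. Reversal arguments for conditioned diffusions go back at least to Lyons and Zheng [14]. In Güneysu [9], for example, the device is applied to the drift and is followed by a gradient estimate. Here it is applied to the norm of a vector-valued stochastic integral with a scalar weight, and the drift never appears.

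For a probability measure $P$, define the critical exponent of a random variable $X$ by

$$
\Lambda_P(X)=\sup\{\lambda\ge0:E_P[\exp(\lambda|X|^2)]<\infty\}.
$$

THEOREM 1.1. *There is a constant $C$, depending only on $(M,m_0)$, such that the following holds for every $h\in H_0$.*

(i) *As $s\to1$, $\delta_s(h)$ converges in every $L^p(\nu)$ to a limit $\delta(h)$. For $1\le p<\infty$ and $0\le s<1$,*

$$
\|\delta(h)-\delta_s(h)\|_{L^p(\nu)}\le C\sqrt p\left(\int_s^1|\dot h(r)|^2dr\right)^{1/2}.
$$

*In particular, $\|\delta(h)\|_{L^p(\nu)}\le C\sqrt p\,\|h\|_H$.*

(ii) *If $h\neq0$, then*

$$
\Lambda_\nu(\delta(h))=\Lambda_\mu(\delta(h))\ \ge\ \lambda_*:=\frac{2}{(2+\|\operatorname{Ric}\|_\infty/\pi)^2\,\|h\|_H^2}.
$$

*Thus $E_\nu[\exp(\lambda|\delta(h)|^2)]<\infty$ for $\lambda<\lambda_*$, and*

$$
\limsup_{t\to\infty}t^{-2}\log\nu(|\delta(h)|>t)\le-\lambda_*.
$$

REMARK 1.1. The threshold printed in [13] is $[(2+\|\operatorname{Ric}\|_\infty)\|h\|_H]^{-1}$. It has the wrong homogeneity in $h$, and with it the statement is false on a flat torus. The argument of [13], once corrected, gives $2[(2+\|\operatorname{Ric}\|_\infty)\|h\|_H]^{-2}$, which is at most $\lambda_*$. Details are in Section 7.

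COROLLARY 1.2. *There is a constant $C$ such that $E_\nu[e^{\lambda|\delta(h)|}]\le2\exp(C\lambda^2\|h\|_H^2)$ for all $\lambda>0$ and $h\in H_0$.*

As in [13], the next theorem takes the flow on the path space as known.

THEOREM 1.3. *For $h\in H_0$, the vector field $D_h$ generates a flow $\{\widetilde\Phi_t,t\in\mathbb R\}$ on $(L_{m_0}(M),\nu)$. The measure $(\widetilde\Phi_t)_*\nu$ is equivalent to $\nu$, with density*

$$
K_t=\exp\left(\int_0^t\delta(h)\circ\widetilde\Phi_{-r}\,dr\right). \tag{1.3}
$$

*For every $p>1$, one has $\|K_t\|_{L^p(\nu)}^p\le E_\nu[e^{p|t||\delta(h)|}]$.*

For a smooth cylindrical function $F$, the gradient $DF\in H_0$ is defined by $\langle DF,h\rangle_H=D_hF$, $h\in H_0$.

COROLLARY 1.4. *For smooth cylindrical $F,G$ and $h\in H_0$,*

$$
E_\nu[G\,D_hF]=E_\nu[F(\delta(h)G-D_hG)].
$$

*For $p>1$, the operator $D$ is closable from $L^p(\nu)$ to $L^p(\nu;H_0)$.*

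Finally, for an integer $m\ge2$ and $\frac1{2m}<\alpha<\frac12$, let

$$
\|w\|_{2m,\alpha}^{2m}=\int_0^1\!\!\int_0^1\frac{|w(b)-w(a)|^{2m}}{|b-a|^{1+2m\alpha}}\,da\,db.
$$

We recover [13, Theorem 1.6], which extends a result of Gross [8] for compact Lie groups.

THEOREM 1.5. *Under $\nu$, the process $x$ extends continuously to $[0,1]$, and $\|x(1)-x(s)\|_{L^p(\nu)}\le C\sqrt{p(1-s)}$ for $p\geq 1$. If $N$ is either $\|\cdot\|_{2m,\alpha}$ or the supremum norm, then*

$$
\Lambda_\nu(N(x))=\tfrac12\inf\{\|w\|_H^2:w\in H,\ N(w)=1\}.
$$

*For the supremum norm this number is $\frac12$.*

Sections 2–4 contain the whole proof of Theorem 1.1. The quasi-continuous modification of the path space flow [13, Theorem 1.4], which is the means of reaching loops in that paper, is neither used nor reproved here.

**2. A time reversal inequality.** The letter $C$ denotes constants which depend only on $(M,m_0)$ and, where they occur, on $B$, $m$ and $\alpha$. For a random vector $X$ we use the sub-Gaussian norm

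$$
[X]_P=\sup_{p\ge1}p^{-1/2}\|X\|_{L^p(P)}.
$$

It is complete, by the completeness of the spaces $L^p$. By (1.1), $[X]_\nu\le c_s[X]_\mu$ if $X$ is $\mathcal F_s$-measurable. Expanding the exponential and using $k!\ge(k/e)^k$, we get

$$
E_P[\exp(|X|^2/a^2)]\le\sum_{k\ge0}\big(2e[X]_P^2/a^2\big)^k\le2\qquad\text{for }a>4[X]_P. \tag{2.1}
$$

Recall also that a real continuous martingale $Z$ with $Z_0=0$ and $\langle Z\rangle_1\le\sigma^2$ satisfies

$$
P(|Z_1|>t)\le2e^{-t^2/(2\sigma^2)},\qquad\text{and hence}\qquad[Z_1]_P\le C\sigma. \tag{2.2}
$$

Let $B$ be a smooth field of endomorphisms of $TM$. For a deterministic *scalar* function $\varphi\in L^2[0,1]$ vanishing near $1$, consider the $\mathbb R^d$-valued Itô integral

$$
I_B(\varphi)=\int_0^1\varphi(r)B_{U_r}\,dx(r).
$$

PROPOSITION 2.1. *For $P=\mu$ and for $P=\nu$, one has $[I_B(\varphi)]_P\le C\|\varphi\|_{L^2}$, with $C$ independent of $\varphi$.*

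To reverse time we pass to the Stratonovich integral. Put

$$
w(s)=\int_0^sB_{U_r}\circ dx(r)=\int_0^sU_r^{-1}B\circ d\gamma(r),\qquad J(\varphi)=\int_0^1\varphi\,dw.
$$

We have $dU=\sum_iA_i(U)\circ dx^i$, where the $A_i$ are the canonical horizontal vector fields. Therefore $dw=B_U\,dx+v(U)\,dr$, with $v(u)=\frac12\sum_i(A_iB_u)e_i$. The function $v$ is bounded because the orthonormal frame bundle is compact. Thus

$$
|J(\varphi)-I_B(\varphi)|\le C\|\varphi\|_{L^2}. \tag{2.3}
$$

For a piecewise smooth path $\ell$, ordinary parallel transport and ordinary integration define $U_s(\ell)$, $w(s;\ell)$ and $J(\varphi;\ell)$. Let $\gamma^n$ be the geodesic polygon through the points $\gamma(k/n)$, $0\le k\le n$. Since cut loci have zero volume, the minimizing geodesics are a.s. unique under both $\mu$ and $\nu$. We use the classical Wong–Zakai approximation for unconditioned Brownian motion [4, Chapters VII and VIII]: for each $s$,

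$$
(U_s(\gamma^n),w(s;\gamma^n))\longrightarrow(U_s,w(s))\qquad\text{in }\mu\text{-probability}. \tag{2.4}
$$

LEMMA 2.2. *Let $\varphi$ be a step function vanishing near $0$ and $1$, and let $\hat\varphi=\varphi(1-\cdot)$. Then $|J(\varphi)|$ and $|J(\hat\varphi)|$ have the same law under $\nu$.*

PROOF. Let $\ell$ be a piecewise smooth loop and let $g=U_1(\ell)^{-1}u_0\in O(d)$. The curve $r\mapsto U_{1-r}(\ell)g$ is horizontal, lies over $\hat\ell$ and starts at $u_0$. It is therefore $U_r(\hat\ell)$, and

$$
J(\hat\varphi;\hat\ell)=-\int_0^1\varphi(1-r)\,g^{-1}U_{1-r}(\ell)^{-1}B\,\dot\ell(1-r)\,dr=-g^{-1}J(\varphi;\ell).
$$

In particular, $|J(\hat\varphi;\hat\ell)|=|J(\varphi;\ell)|$. Polygonal interpolation commutes with reversal. So, by (1.2), $|J(\varphi;\gamma^n)|$ and $|J(\hat\varphi;\gamma^n)|$ have the same law under $\nu$.

For a fixed $b<1$ and all large $n$, both variables are $\mathcal F_b$-measurable. By (2.4) they converge to $|J(\varphi)|$ and $|J(\hat\varphi)|$ in $\mu$-probability. By (1.1) they also converge in $\nu$-probability. □

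PROOF OF PROPOSITION 2.1. For $P=\mu$, apply (2.2) to each coordinate. By (2.3) we then have $[J(\varphi)]_\mu\le C\|\varphi\|_{L^2}$, and it suffices to prove the same bound for $[J(\varphi)]_\nu$.

First let $\varphi$ be as in Lemma 2.2. Put $\varphi_1=\varphi\mathbf 1_{[0,1/2]}$ and $\varphi_2=\varphi-\varphi_1$. Both $J(\varphi_1)$ and $J(\hat\varphi_2)$ are $\mathcal F_{1/2}$-measurable. Applying the lemma to $\varphi_2$, we obtain

$$
[J(\varphi)]_\nu\le[J(\varphi_1)]_\nu+[J(\hat\varphi_2)]_\nu
\le c_{1/2}\big([J(\varphi_1)]_\mu+[J(\hat\varphi_2)]_\mu\big)\le C\|\varphi\|_{L^2}.
$$

A general $\varphi$ vanishing on $[b,1]$, $b<1$, is an $L^2$-limit of such step functions $\varphi^n$, all vanishing on $[b,1]$. Since $[J(\varphi-\varphi^n)]_\nu\le c_bC\|\varphi-\varphi^n\|_{L^2}\to0$, the bound passes to $\varphi$. □

**3. Convergence of the divergence.** For $h\in H_0$, set $\eta(s)=(\int_s^1|\dot h|^2dr)^{1/2}$. Since $h(1)=0$, the Cauchy–Schwarz inequality gives

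$$
|h(s)|^2\le(1-s)\,\eta(s)^2. \tag{3.1}
$$

PROOF OF THEOREM 1.1(i). For $s\le b<1$, the symmetry of Ric gives

$$
\delta_b(h)-\delta_s(h)=\sum_{i=1}^d\Big(e_i,\ I_{\mathrm{Id}}(\dot h^i\mathbf 1_{[s,b]})+\tfrac12I_{\mathrm{Ric}}(h^i\mathbf 1_{[s,b]})\Big).
$$

By Proposition 2.1 and (3.1), $[\delta_b(h)-\delta_s(h)]_P\le C\eta(s)$ for $P=\mu,\nu$. Thus $\delta_s(h)$ is Cauchy as $s\to1$. Under $\mu$ its limit is the Itô integral $\delta(h)$, and under $\nu$ the limit defines $\delta(h)$. Letting $b\to1$, we get

$$
[\delta(h)-\delta_s(h)]_P\le C\eta(s),\qquad P=\mu,\nu. \tag{3.2}
$$

For $P=\nu$ this is the required estimate. The case $s=0$ reads $[\delta(h)]_\nu\le C\|h\|_H$. □

PROOF OF COROLLARY 1.2. Use $\lambda|X|\le|X|^2/a^2+\lambda^2a^2/4$ and (2.1), with $X=\delta(h)$ and with $a$ a sufficiently large constant multiple of $\|h\|_H$. □

**4. The critical exponent.** A density bounded above and below does not affect the finiteness of an integral. For this reason the size of $c_s$ plays no role in the exponent.

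LEMMA 4.1. *Let $X_s$ be $\mathcal F_s$-measurable for $s<1$. Suppose that, for both $P=\mu$ and $P=\nu$, one has $[X]_P<\infty$ and $[X-X_s]_P\to0$ as $s\to1$. Then $\Lambda_\nu(X)=\Lambda_\mu(X)$.*

PROOF. Put

$$
\tau_P(Y)=\Lambda_P(Y)^{-1/2}=\inf\{a>0:E_P[\exp(|Y|^2/a^2)]<\infty\}.
$$

By convexity,

$$
\exp\frac{|Y+Z|^2}{(a+b)^2}\le\frac a{a+b}\exp\frac{|Y|^2}{a^2}+\frac b{a+b}\exp\frac{|Z|^2}{b^2},
$$

so $\tau_P$ is subadditive. Together with (2.1), this gives

$$
|\tau_P(X)-\tau_P(X_s)|\le4[X-X_s]_P\longrightarrow0.
$$

On the other hand, $\tau_\nu(X_s)=\tau_\mu(X_s)$ for each $s<1$, by (1.1). □

PROOF OF THEOREM 1.1(ii). The equality of the exponents follows from (3.2) and Lemma 4.1. Wirtinger's inequality gives $\|h\|_{L^2}\le\|h\|_H/\pi$ on $H_0$. Hence the $\mu$-martingale $\delta_s(h)$ has quadratic variation at most $\sigma^2$, where

$$
\sigma=\Big(1+\frac{\|\operatorname{Ric}\|_\infty}{2\pi}\Big)\|h\|_H.
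$$

By (2.2), $\Lambda_\mu(\delta(h))\ge1/(2\sigma^2)=\lambda_*$. The tail estimate under $\nu$ follows from Chebyshev's inequality. □

**5. Driver's flow on loops.** We start from the Cameron–Martin theorem for the unconditioned measure $\mu$.

THEOREM 5.1 (Driver [2], Hsu [10], Enchev and Stroock [5]). *For $h\in H$ there are measurable maps $\Phi_t$ of $P_{m_0}(M)$, $t\in\mathbb R$, with the following properties.*

(a) *The processes $\Phi_t(\gamma)(s)$ and $U_s(\Phi_t(\gamma))$ have versions continuous in $(t,s)$, and $\mu$-a.s.*

$$
\Phi_0(\gamma)=\gamma,\qquad\partial_t\Phi_t(\gamma)(s)=U_s(\Phi_t(\gamma))h(s).
$$

*For all $t,r$, one has $\Phi_t\circ\Phi_r=\Phi_{t+r}$ $\mu$-a.s.*

(b) *The measure $(\Phi_t)_*\mu$ has density $\exp(\int_0^t\delta(h)\circ\Phi_{-r}\,dr)$ with respect to $\mu$. This density is bounded in each $L^p(\mu)$, $p<\infty$, locally uniformly in $t$.*

(c) *The restriction $\Phi_t(\gamma)|_{[0,s]}$ is $\mathcal F_s$-measurable and depends on $h$ only through $h|_{[0,s]}$.*

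Property (c) comes with the construction, since each Picard iterate has it. The moment bound in (b) is that of a Girsanov density whose drift is bounded by a multiple of $1+|\dot h|$, locally uniformly in $t$.

Now let $h\in H_0$. By (c) and (1.1), $\Phi_t(\gamma)(s)$ is defined $\nu$-a.s. for all $t\in\mathbb R$ and $s<1$. We denote it by $\widetilde\Phi_t(\gamma)(s)$. As in [3], the flow equation gives

$$
\operatorname{dist}\big(\widetilde\Phi_t(\gamma)(s),\gamma(s)\big)\le|t|\,|h(s)|.
$$

Hence setting $\widetilde\Phi_t(\gamma)(1)=m_0$ produces a continuous loop.

By (b), (c) and (1.1), the measures $(\widetilde\Phi_t)_*\nu$ and $\nu$ are equivalent on each $\mathcal F_s$, $s<1$. The flow equation and the group law therefore make sense, and hold $\nu$-a.s., on each $[0,s]$. At $s=1$ they are trivial. Thus $\widetilde\Phi$ is a flow generated by $D_h$. It remains to find its density on the whole Borel $\sigma$-field of $L_{m_0}(M)$, which is generated by the algebra $\bigcup_{s<1}\mathcal F_s$.

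The following computation is due to Cruzeiro [1].

LEMMA 5.2. *Let $p>1$ and $T>0$. Suppose that $(\widetilde\Phi_t)_*\nu$ has the density (1.3) for all $t$, and that $S:=\sup_{|t|\le T}\|K_t\|_{L^p(\nu)}$ is finite. Then $S^p\le E_\nu[e^{pT|\delta(h)|}]$.*

PROOF. For $|t|\le T$, the group law and the inequalities of Jensen and Hölder give

$$
\begin{aligned}
E_\nu[K_t^p]&=E_\nu[(K_t\circ\widetilde\Phi_t)^{p-1}]
=E_\nu\Big[\exp\Big((p-1)t\int_0^1\delta(h)\circ\widetilde\Phi_{\theta t}\,d\theta\Big)\Big]\\
&\le\int_0^1E_\nu\big[e^{(p-1)T|\delta(h)|}K_{\theta t}\big]\,d\theta
\le S\,\big(E_\nu[e^{pT|\delta(h)|}]\big)^{(p-1)/p}.
\end{aligned}
$$

Take the supremum over $t$ and divide by $S$. □

PROOF OF THEOREM 1.3. *Step 1: $h$ vanishes on $[b,1]$ for some $b<1$.* In this case $K_t$ is $\mathcal F_b$-measurable and is the density in Theorem 5.1(b). For $b\le s<1$ the flow fixes $\gamma(s)$, so $\rho_s\circ\Phi_t=\rho_s$. For bounded $\mathcal F_s$-measurable $F$,

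$$
E_\nu[F\circ\widetilde\Phi_t]=E_\mu[(F\rho_s)\circ\Phi_t]=E_\mu[F\rho_sK_t]=E_\nu[FK_t].
$$

Hence $K_t$ is the density of $(\widetilde\Phi_t)_*\nu$. The number $S$ is finite by Theorem 5.1(b) and (1.1), so Lemma 5.2 applies.

*Step 2: absolute continuity for general $h\in H_0$.* For $s<1$, let $h_s\in H_0$ equal $h$ on $[0,s]$, vanish on $[\frac{1+s}2,1]$ and be affine in between. By (3.1),

$$
\int_s^1|\dot h_s|^2dr=\frac{2|h(s)|^2}{1-s}\le2\eta(s)^2,\qquad\|h_s\|_H^2\le2\|h\|_H^2. \tag{5.1}
$$

Let $\widetilde\Phi^s_t$ and $K^s_t$ be the flow and the density attached to $h_s$, and fix $T>0$. Step 1, Lemma 5.2 and Corollary 1.2 show that

$$
R_p:=\sup_{s<1}\sup_{|t|\le T}\|K_t^s\|_{L^p(\nu)}<\infty\qquad\text{for every }p>1.
$$

By Theorem 5.1(c), the loops $\widetilde\Phi^s_t(\gamma)$ and $\widetilde\Phi_t(\gamma)$ agree on $[0,s]$. So for bounded $\mathcal F_s$-measurable $F$ and $|t|\le T$,

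$$
E_\nu[F\circ\widetilde\Phi_t]=E_\nu[FK^s_t]. \tag{5.2}
$$

The right-hand side is bounded in absolute value by $R_2\|F\|_{L^2(\nu)}$. As $s$ varies, these functions $F$ form a dense subspace of $L^2(\nu)$. By the Riesz representation theorem and the monotone class theorem, $(\widetilde\Phi_t)_*\nu$ has a density of $L^2(\nu)$-norm at most $R_2$. In particular, (1.3) is well defined.

*Step 3: identification of the density.* We have $\delta_s(h_s)=\delta_s(h)$ and $\delta_s(h)\circ\widetilde\Phi_r=\delta_s(h)\circ\widetilde\Phi^s_r$. The $L^2$ bounds on the two densities, together with (3.2) and (5.1), give for $|r|\le T$

$$
\begin{aligned}
&E_\nu\big|\delta(h)\circ\widetilde\Phi_r-\delta(h_s)\circ\widetilde\Phi_r^s\big|\\
&\qquad\le R_2\big(\|\delta(h)-\delta_s(h)\|_{L^2(\nu)}+\|\delta(h_s)-\delta_s(h_s)\|_{L^2(\nu)}\big)\le CR_2\,\eta(s).
\end{aligned}
$$

Integrating in $r$, we see that $K^s_t\to K_t$ in $\nu$-probability as $s\to1$. Since $R_2<\infty$, the convergence holds in $L^1(\nu)$.

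Letting $s\to1$ in (5.2) with $F$ fixed shows that $K_t$ is the density of $(\widetilde\Phi_t)_*\nu$. It is positive, so the two measures are equivalent. Fatou's lemma gives $\|K_t\|_{L^p(\nu)}\le R_p$ for $|t|\le T$, and Lemma 5.2 then yields the moment bound. □

PROOF OF COROLLARY 1.4. By (1.3), $K_t=1+\int_0^tK_r\,\delta(h)\circ\widetilde\Phi_{-r}\,dr$. Multiplying by $F$ and changing variables, we get

$$
E_\nu[F\circ\widetilde\Phi_t]-E_\nu[F]=\int_0^tE_\nu[(F\circ\widetilde\Phi_r)\,\delta(h)]\,dr.
$$

The function $t\mapsto F\circ\widetilde\Phi_t$ has a bounded derivative, so differentiation at $t=0$ gives $E_\nu[D_hF]=E_\nu[F\delta(h)]$. Replacing $F$ by $FG$ proves the formula.

Suppose that $F_n\to0$ in $L^p(\nu)$ and $DF_n\to Z$ in $L^p(\nu;H_0)$. Since $\delta(h)\in L^{p/(p-1)}(\nu)$, the formula gives $E_\nu[G\langle Z,h\rangle_H]=0$ for all $G$ and $h$. Hence $Z=0$. □

**6. The anti-development.** We use two classical facts. First, $\sup|w|\le C\|w\|_{2m,\alpha}$ for continuous $w$ with $w(0)=0$ [7]. Second, the exact form of Fernique's theorem for Gaussian measures [12, Section 3.1] gives, for either norm $N$ of Theorem 1.5,

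$$
\Lambda_\mu(N(x))=\tfrac12\inf\{\|w\|_H^2:w\in H,\ N(w)=1\}. \tag{6.1}
$$

PROOF OF THEOREM 1.5. Proposition 2.1, with $B=\mathrm{Id}$ and $\varphi=\mathbf 1_{[a,b]}$, gives

$$
[x(b)-x(a)]_P\le C|b-a|^{1/2},\qquad a,b<1,\quad P=\mu,\nu.
$$

So $x(s)$ has a limit $x(1)$ in the norm $[\,\cdot\,]_\nu$, and the estimate extends to $b=1$. By Kolmogorov's criterion, $x$ is $\nu$-a.s. continuous on $[0,1]$.

Put $y_s=x-x(\cdot\wedge s)$. For $p\ge2m$, Minkowski's inequality in $L^{p/(2m)}(P)$ yields

$$
\big\|\,\|y_s\|_{2m,\alpha}\big\|_{L^p(P)}^{2m}\le Cp^m\int_0^1\!\!\int_0^1\frac{\min(|b-a|,1-s)^m}{|b-a|^{1+2m\alpha}}\,da\,db.
$$

The integral is finite because $\alpha<\frac12$, and it tends to $0$ as $s\to1$ by dominated convergence. The $L^p$-norms with $p<2m$ are bounded by the $L^{2m}$-norm. Hence $[N(x)]_P=[N(y_0)]_P<\infty$ and $[N(y_s)]_P\to0$.

Since $|N(x)-N(x(\cdot\wedge s))|\le N(y_s)$, Lemma 4.1 gives $\Lambda_\nu(N(x))=\Lambda_\mu(N(x))$, and (6.1) applies. Finally, $\sup|w|\le\|w\|_H$, with equality for linear $w$. This gives the value $\frac12$. □

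**7. Two remarks on the statement of the theorem.**

REMARK 7.1 (The exponent). On a flat torus, the anti-development under $\nu$ is $\beta(s)+sz$, where $\beta$ is a Euclidean Brownian bridge and $z$ is a random lattice vector. Since $\int_0^1\dot h\,dr=0$, the variable $\delta(h)=\int_0^1(\dot h,d\beta)$ is centered Gaussian with variance $\|h\|_H^2$. Its critical exponent is $1/(2\|h\|_H^2)=\lambda_*$. For $\|h\|_H=2$ this equals $\frac18$, whereas the threshold printed in [13] equals $\frac14$.

The discrepancy arises in the proof of [13, Proposition 5.3]. There the clock of the time change is taken to be the square root of the quadratic variation. Using the quadratic variation itself gives the corrected value in Remark 1.1.

Theorem 1.1(ii) shows that a threshold is valid on loops exactly when it is valid on paths. For example, if $\operatorname{Ric}=\kappa\,\mathrm{Id}$ with $\kappa$ constant, then $\delta(h)$ is Gaussian under $\mu$. Since $\int_0^1(h,\dot h)\,dr=0$, we obtain the exact value

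$$
\Lambda_\nu(\delta(h))=\frac1{2\|h\|_H^2+\frac12\kappa^2\|h\|_{L^2}^2}.
$$

REMARK 7.2 (Torsion). As in [13], the results hold for every metric connection with skew-symmetric torsion. For such a connection, parallel transport is isometric, $x$ is a Brownian motion under $\mu$, and (2.4) and Theorem 5.1 remain valid [2, 4, 10]. The divergence has the same form, with Ric replaced by the Ricci tensor $\widehat{\operatorname{Ric}}$ of the dual connection. This tensor need not be symmetric, so in Section 3 one applies Proposition 2.1 to its transpose. The rest of the proofs is unchanged, with $\|\widehat{\operatorname{Ric}}\|_\infty$ in the definition of $\lambda_*$.

## REFERENCES

[1] CRUZEIRO, A. B. (1983). Équations différentielles sur l'espace de Wiener et formules de Cameron–Martin non-linéaires. *J. Funct. Anal.* **54** 206–227.

[2] DRIVER, B. K. (1992). A Cameron–Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold. *J. Funct. Anal.* **110** 272–376.

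[3] DRIVER, B. K. (1994). A Cameron–Martin type quasi-invariance theorem for pinned Brownian motion on a compact Riemannian manifold. *Trans. Amer. Math. Soc.* **342** 375–395.

[4] ÉMERY, M. (1989). *Stochastic Calculus in Manifolds.* Springer, Berlin.

[5] ENCHEV, O. and STROOCK, D. W. (1995). Towards a Riemannian geometry on the path space over a Riemannian manifold. *J. Funct. Anal.* **134** 392–416.

[6] ENCHEV, O. and STROOCK, D. W. (1996). Pinned Brownian motion and its perturbations. *Adv. Math.* **119** 127–154.

[7] GARSIA, A. M., RODEMICH, E. and RUMSEY, H., JR. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. *Indiana Univ. Math. J.* **20** 565–578.

[8] GROSS, L. (1991). Logarithmic Sobolev inequalities on loop groups. *J. Funct. Anal.* **102** 268–313.

[9] GÜNEYSU, B. (2016). On the semimartingale property of Brownian bridges on complete manifolds. arXiv:1604.08351.

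[10] HSU, E. P. (1995). Quasi-invariance of the Wiener measure on the path space over a compact Riemannian manifold. *J. Funct. Anal.* **134** 417–450.

[11] HSU, E. P. (1997). Integration by parts in loop spaces. *Math. Ann.* **309** 331–339.

[12] LEDOUX, M. and TALAGRAND, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

[13] LI, X. D. (2004). Asymptotic behavior of divergences and Cameron–Martin theorem on loop spaces. *Ann. Probab.* **32** 2409–2445. arXiv:math/0410165.

[14] LYONS, T. J. and ZHENG, W. A. (1990). On conditional diffusion processes. *Proc. Roy. Soc. Edinburgh Sect. A* **115** 243–255.
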